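\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ba}{\mathbf a}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Non-Lagrangian Restrictions of Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex reductive group and let $M$ be a compact orientable $3$-manifold bounded by a connected surface $F$ of genus $g\geq 2$. Sikora showed that the good $G$-representations of $\pi_1(F)$ which extend over $M$ form an isotropic subspace of the character variety of $F$, and he asked whether that subspace is always Lagrangian.

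We prove that the answer is negative for every non-abelian $G$. For $SL(2,\C)$ and $PSL(2,\C)$ there are counterexamples in every genus $g\geq 2$. For the other groups there are counterexamples in every genus above an explicit bound. In all cases the dimension can fall short of the Lagrangian one by an amount which grows linearly with $g$.
\end{abstract}

\maketitle
\tableofcontents

\section{Summary of Results}
\label{s_sum}

Let $G$ be a connected complex reductive group with Lie algebra $\g$ and center $C(G)$. For a manifold $M$, let $X_G(M)=Hom(\pi_1(M),G)//G$ be its $G$-character variety. A representation is {\em good} if its image lies in no proper parabolic subgroup and has centralizer $C(G)$. If $F$ is a closed orientable surface of genus $g\geq 2$, then the classes of good representations form a holomorphic symplectic manifold $X_G^g(F)$ of dimension $(2g-2)\dim G+2\dim C(G)$, \cite{Go,Si}. (The superscript stands for ``good".)

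Suppose that $F$ is the boundary of a compact orientable $3$-manifold $M$, and let $r^*:X_G(M)\to X_G(F)$ be the restriction map. Following \cite{Si}, we write $Y_G(M)$ for the non-singular part of $X_G^g(F)\cap r^*(X_G(M))$. By \cite[Thm. 6]{Si}, $Y_G(M)$ is isotropic, and each of its components which contains the restriction of a reduced point of the representation scheme of $\pi_1(M)$ is Lagrangian. That paper leaves open whether reducedness is needed, and it expresses the belief that non-Lagrangian examples exist. We construct them for all groups for which they can exist.

Let $n$ be the smallest dimension of a simple ideal of $\g$, and let
$$g_0(G)=\begin{cases} 2 & \text{if } n=3,\\ 2n+2 & \text{otherwise.}\end{cases}$$

\begin{theorem}\label{main} (cf. Section \ref{s_proof})
Let $G$ be non-abelian, let $j\geq 1$, and let $g\geq j\cdot g_0(G)$. There is a compact orientable $3$-manifold $M$ with a connected boundary $F$ of genus $g$, and a point of $X_G^g(F)\cap r^*(X_G(M))$ at which the Zariski closure of $r^*(X_G(M))$ has dimension at most
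$$\tfrac12\dim X_G^g(F)-j.$$
If $\g$ is simple, then $M$ and the point can be chosen so that equality holds. In particular, $Y_G(M)$ has a component which is not Lagrangian.
\end{theorem}

For abelian $G$ all representations are reduced. Hence we obtain:

\begin{corollary}
(1) $Y_G(M)$ is Lagrangian for all $M$ if and only if $G$ is abelian.\\
(2) Let $G=SL(2,\C)$ or $PSL(2,\C)$. For every $g\geq 2$ and every $1\leq j\leq g/2$ there is an $M$ with boundary of genus $g$ such that $Y_G(M)$ has a component of dimension $3g-3-j$.
\end{corollary}

Non-reduced character schemes of $3$-manifolds were constructed by Kapovich and Millson, \cite{KM}, and more recently by Detcherry, \cite{De}. The closest earlier result known to us is due to Heusener and Porti, \cite[Example 54]{HP}. They found graph manifolds with torus boundary whose $SL(2,\C)$-character scheme has a non-reduced component with a constant restriction to the boundary. Thus the image of a single component of $X_G(M)$ need not be Lagrangian. Such an image, however, gives no component of $Y_G(M)$ if it lies in the closure of the image of another component. To prove Theorem \ref{main} one has to control all representations of $\pi_1(M)$ whose restrictions approach a given one, including those which diverge in $X_G(M)$. This is the main work of the paper.

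The construction has two parts. In Section \ref{s_Q} we build a manifold $Q_k$ bounded by a torus and a surface of genus $k$. If the holonomy on the surface is close to a suitable representation, then the holonomy on the torus is close to trivial, and it cannot be unipotent without being trivial. In Sections \ref{s_rank} and \ref{s_two} we attach $Q_k$ to a graph manifold so that it forces two elements to be conjugate. Normally such an equation frees a dual twist parameter on the boundary. Here it does not, and one dimension is lost.

Theorem \ref{main} does not cover the genera below $2n+2$ for $n>3$, and it does not determine all dimensions which occur, cf. Question \ref{q}.

We use standard facts about reductive groups and their conjugacy classes freely; see \cite{Bo,CM,St}.

\section{Defects of Representations}
\label{s_defect}

Let $M$ have a connected boundary $F$ of genus $g\geq 1$. Denote by $R_G(M)\subset Hom(\pi_1(F),G)$ the constructible set of representations which extend to $\pi_1(M)$. The {\em defect} of $\rho\in R_G(M)$ is
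$$\delta(\rho)=g\dim G-\dim_\rho \overline{R_G(M)}.$$

\begin{lemma}\label{defect}
(1) If $g\geq 2$ and $\rho$ is good, then the closure of $r^*(X_G(M))$ has dimension $\frac12\dim X_G^g(F)-\delta(\rho)$ at $[\rho]$, and $Y_G(M)$ has a component of that dimension. Furthermore, $\delta(\rho)\geq 0$.\\
(2) Defects vanish for handlebodies and add under boundary connected sums.\\
(3) If a homomorphism $G\to \bar G\times G'$ is onto with finite kernel and sends $\rho$ to $(\bar\rho,\rho')$, then $\delta(\rho)\geq\delta(\bar\rho)+\delta(\rho')$.
\end{lemma}

\begin{proof}
(1) The good representations form an open set on which the quotient map has fibers $G/C(G)$, \cite{Si}. This gives the formula. Every irreducible component of the closure which passes through $[\rho]$ has a dense open subset contained in $Y_G(M)$. Since $Y_G(M)$ is isotropic, $\delta(\rho)\geq 0$.\\
(2) $R_G(M)=G^g$ for a handlebody, and $R_G(M_1\natural M_2)=R_G(M_1)\times R_G(M_2)$.\\
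(3) The map $R_G(M)\to R_{\bar G}(M)\times R_{G'}(M)$ has finite fibers.
\end{proof}

Therefore, the essential case is that of a simple adjoint group. {\em In Sections \ref{s_Q}--\ref{s_two}, $G\subset GL(\g)$ is simple and adjoint, of dimension $n$.}

We denote elements of a fundamental group and their images in $G$ by the same letters. We often consider sequences of representations and suppress the index. Equalities and inequalities are then asserted for all sufficiently large indices.

Let $\kappa$ be the Killing form and let $\|\cdot\|$ be any norm on $\g$ or on matrices. For $U\in\g$, let $|U|^2$ be the sum of the squared moduli of the eigenvalues of $ad\,U$. Thus $|U|$ is continuous, invariant under conjugation, and zero precisely on nilpotent elements. On a Cartan subalgebra, $|U|^2=\kappa(U,\overline U)$.

If the eigenvalues of $u\in G$ have small arguments, then the principal logarithm $\log u$ lies in $\g$. It is continuous, equivariant, and additive on commuting elements. We will only take logarithms of sequences for which these arguments tend to $0$.

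\section{Manifolds Which Reject Unipotents}
\label{s_Q}

We write $[x,y]=xyx^{-1}y^{-1}$. For elements $a,v$ of a group, let
$$v_+=ava^{-1},\quad v_-=a^{-1}va,\quad b=[v^{-1},v_-],\quad l=v^{-1}v_-v_+.$$
(These words come from the usual two-generator presentation of the Whitehead link group.) One checks directly that
\begin{equation}\label{words}
aba^{-1}v=v_+^{-1}vv_+,\qquad bv=l\,(aba^{-1}v)\,l^{-1},\qquad v_-v=v\,b\,v_-.
\end{equation}

Let $\Phi_k$ be generated by $a_1,v_1,\dots,a_k,v_k$, subject to the relations
$$b_jv_j=a_{j+1}b_{j+1}a_{j+1}^{-1}v_{j+1},\qquad 1\leq j<k,$$
where $b_j,l_j$ are the above words in $a_j,v_j$. Put
$$w_0=a_1b_1a_1^{-1}v_1,\qquad w_j=b_jv_j,\qquad m=l_k\cdots l_1.$$
Then
\begin{equation}\label{vj}
v_j=(a_jb_ja_j^{-1})^{-1}w_{j-1},\qquad w_{j-1}=[a_j,b_j]\,w_j,\qquad w_j=l_jw_{j-1}l_j^{-1}.
\end{equation}
In particular, all $v_j$ are conjugate to $w_0$.

\begin{lemma}\label{Q}
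There is a compact orientable $3$-manifold $Q_k$ with $\pi_1(Q_k)=\Phi_k/\langle\!\langle [w_0,m]\rangle\!\rangle$, whose boundary consists of a torus with generators $w_0,m$ and of a surface $S_k$ of genus $k$ with standard generators $a_1,b_1,\dots,a_k,b_k$.
\end{lemma}

\begin{proof}
By (\ref{words}), each side of each relation of $\Phi_k$ is conjugate to a free generator of the corresponding group $\langle a_j,v_j\rangle$. Hence $\Phi_k$ is free of rank $k+1$. By (\ref{vj}),
$$[w_0,m]=w_0w_k^{-1}=[a_1,b_1]\cdots[a_k,b_k],$$
and the elements $w_0,a_j,b_j$ generate $\Phi_k$. So we have an epimorphism onto $\Phi_k$ from the group of a closed surface of genus $k+1$. Every epimorphism from that group onto a free group of rank $k+1$ is induced by an identification of the surface with the boundary of a handlebody, \cite{Ja}, \cite[Lemma 2.2]{LR}. Attach a $2$-handle to this handlebody along the separating curve $[w_0,m]$.
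\end{proof}

For $\ba=(\ba_1,\dots,\ba_k)\in G^k$, let
$$\Lambda=\sum_{j=1}^k(\ba_j+\ba_j^{-1}-1)\in End(\g).$$
We call $\ba$ {\em non-degenerate} if no non-zero nilpotent $U\in\g$ commutes with $\Lambda U$.

\begin{proposition}\label{local}
For every non-degenerate $\ba$ there is a constant $C_0$ with the following property. For every sequence of representations of $\pi_1(Q_k)$ with $a_j\to\ba_j$, $b_j\to 1$, and $w_0\to 1$,\\
(1) $m\to 1$ and $|\log m|\leq C_0|\log w_0|$;\\
(2) if $w_0$ is unipotent then $w_0=m=b_1=\dots=b_k=1$.
\end{proposition}

\begin{proof}
Let $U=\log w_0$ and $\theta=\max\|v_j-1\|$. By (\ref{vj}), $\theta\to 0$. Since $b_j$ is a commutator of elements which are $1+O(\theta)$, we have $b_j=1+O(\theta^2)$. Using (\ref{vj}) again, $v_j=w_0+O(\theta^2)$. Hence $\theta=O(\|U\|)$ and
$$\log m=\Lambda U+o(\|U\|).$$
If $U=0$, then all $v_j$ are trivial and there is nothing to prove. Otherwise, since $U$ commutes with $\log m$, every limit point of $U/\|U\|$ lies in the compact set
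$$\{V\in\g:\ \|V\|=1,\ [V,\Lambda V]=0\}.$$
That set contains no nilpotent elements. So $|U|\geq c\|U\|$ for a constant $c>0$ depending only on $\ba$. Both statements follow.
\end{proof}

For large $k$ the assumption $w_0\to 1$ holds automatically.

\begin{proposition}\label{global}
Let $k=2n-1$. Every $\ba$ in a dense Zariski open subset of $G^k$ has the following properties:\\
(1) $\ba$ is non-degenerate;\\
(2) $w_0\to 1$ for every sequence of representations of $\pi_1(Q_k)$ with $a_j\to\ba_j$ and $b_j\to 1$.
\end{proposition}

\begin{proof}
(1) By Burnside's theorem, $G$ spans $End(\g)$. The differences of elements of $G$ span a non-zero ideal, so they span $End(\g)$ as well. Therefore, for all non-zero $U,V\in\g$, the function
$$a\mapsto\kappa(V,aU+a^{-1}U)=\kappa(V,aU)+\kappa(U,aV)$$
is non-constant on $G$, and its critical set has dimension at most $n-1$. The tuples $\ba$ all of whose entries are critical for one such function form a set of dimension at most $2(n-1)+k(n-1)<kn$. On the complement $\Omega$ of its closure, the map $\ba\mapsto\Lambda U$ is a submersion to $\g$ for every $U\neq 0$.

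Let $O$ be one of the finitely many non-zero nilpotent orbits. It is a cone, and the centralizer of $U\in O$ has codimension $\dim O$ in $\g$. Hence the set
$$\{(\ba,[U])\in\Omega\times\mathbb P(O):\ [U,\Lambda U]=0\}$$
has dimension at most $kn-\dim O+(\dim O-1)<kn$. So its projection to $G^k$ is not dense.

(2) Suppose that $E\in End(\g)$ commutes with all its $G$-conjugates. Then these conjugates commute with each other, and they have finitely many non-zero joint eigenspaces. The connected group $G$ permutes these eigenspaces, and so it preserves each of them. Since $\g$ is irreducible, $E$ is scalar.

Thus, for a non-scalar $E$, the elements $a\in G$ such that $E$ commutes with $a^{-1}Ea$ form a proper closed subset of $G$. The closure $Z$ of $G$ in $\mathbb P(End(\g))$ has dimension $n$, and $n+k(n-1)<kn$. Consequently, for $\ba$ in a dense open set, no non-scalar $E$ with $[E]\in Z$ commutes with all $\ba_j^{-1}E\ba_j$.

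Now let $E$ be a limit point of $w_0/\|w_0\|$. By (\ref{vj}), $v_jw_0^{-1}\to 1$. Divide the last identity of (\ref{words}) by $\|w_0\|^2$ and pass to the limit. We see that $E$ commutes with all $\ba_j^{-1}E\ba_j$, so it is a non-zero scalar. Since $\det w_0=1$, the sequence $w_0$ is bounded and its limit points are scalar elements of $G$. As $G$ is adjoint, $w_0\to 1$.
\end{proof}

\section{Groups of Arbitrary Rank}
\label{s_rank}

Let $k=2n-1$, let $\ba$ be as in Proposition \ref{global}, and fix an integer $N\geq C_0+1$.

A {\em block} is the product of a planar surface and a circle. Its group is generated by a central element $f$, the fiber, and by the boundary curves $s_1,\dots,s_i$ of the surface, whose product is $1$. Two blocks are {\em plumbed} with sign $\pm$ by gluing boundary tori so that a pair $(s,f)$ of the first block is identified with a pair $(f'^{\pm1},s'^{\pm1})$ of the second, cf. \cite{Ne}. Both gluings reverse orientation, so plumbed manifolds are orientable.

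Consider five blocks, with the following fibers and relations:
\begin{equation}\label{blocks}
\begin{array}{lll}
V_x: & \text{fiber } x, & p=y\,w\,h,\\
V_y: & \text{fiber } y, & p'=x\,w'^{-1}h'^{-1},\\
V_w: & \text{fiber } w, & s=x\,y_1^{-1},\\
V_h: & \text{fiber } h, & 1=x\,y_2^{-1}d_1\,d_2^{-1},\\
V_d: & \text{fiber } d, & p''=h_1\,h_2^{-1}.
\end{array}
\end{equation}
Plumb $V_x$ positively to $V_y$, $V_w$ and $V_h$. Plumb $V_y$ negatively to $V_w$ and $V_h$. Plumb $V_h$ to $V_d$ twice, once with each sign. In this way every factor on a right side of (\ref{blocks}) is identified with the fiber denoted by the same letter. Finally, glue the remaining torus of $V_w$ to the torus of $Q_k$ by $(w,s)\mapsto(w_0,mw_0^N)$.

By van Kampen's theorem, a representation of the resulting manifold consists of a representation of $\pi_1(Q_k)$ and of elements of $G$ such that, in each row of (\ref{blocks}), the relation holds and its factors commute with the fiber, and
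\begin{equation}\label{conj}
\begin{gathered}
(y_1,w)\sim(y,w'),\qquad (y_2,h)\sim(y,h'),\\
(d_i,h)\sim(d,h_i)\ \ (i=1,2),\qquad (w,s)\sim(w_0,mw_0^N),
\end{gathered}
\end{equation}
together with a choice of conjugating elements. Here $\sim$ denotes simultaneous conjugacy.

The boundary consists of $S_k$ and of three tori, with generators $(x,p)$, $(y,p')$, $(d,p'')$. Join these tori to $S_k$ by three $1$-handles, and call the result $M_1$. Its boundary is connected, of genus $k+3=2n+2$. A point of $R_G(M_1)$ is obtained by restricting a representation as above to the four surfaces and conjugating the four restrictions independently.

Fix a maximal torus $T$ with Lie algebra $\ft$ and Weyl group $W$. Fix a root $\alpha$, with coroot $H$, with subalgebra $\fs\simeq sl(2,\C)$, and with a root vector $e\in\fs$. Let $\fz=\ker\alpha\subset\ft$. Choose a real $\gamma\in\fz$ which lies in no proper subspace of $\fz$ defined over $\Q$. Then
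\begin{equation}\label{generic}
\text{every rational vector of $\ft$ orthogonal to $\gamma$ is a multiple of $H$.}
\end{equation}
So the centralizer $L$ of $\gamma$ has Lie algebra $\fz\oplus\fs$. Choose also a real regular $\gamma'\in\ft$.

For $z,z'\in\fz$, $\chi\in\C^*$, $d\in T$ and arbitrary $a_j\in G$, the formulas
\begin{equation}\label{family}
\begin{gathered}
x=y_1=y_2=\exp(z+e),\qquad y=\exp(z+\chi e),\qquad d_1=d_2=d,\\
h=h'=h_1=h_2=\exp z',\qquad w=w'=s=v_j=1
\end{gathered}
\end{equation}
satisfy (\ref{blocks}) and (\ref{conj}), because $\exp(\C H)$ rescales $e$. On the boundary we get $b_j=p''=1$, $p=\exp(z+z'+\chi e)$ and $p'=\exp(z-z'+e)$. Let $\rho_1\in R_G(M_1)$ be the point given by
$$z=z'=\gamma,\qquad \chi=7,\qquad d=\exp\gamma',\qquad a_j=\ba_j.$$

\begin{proposition}\label{rank}
Near $\rho_1$, every point of $R_G(M_1)$ arises from (\ref{family}), with parameters close to the above, by conjugating the three torus restrictions. Furthermore, $\delta(\rho_1)=1$.
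\end{proposition}

We call a sequence $u\in L$ {\em admissible} if the semisimple part of $\log u$ is $L$-conjugate to a sequence in $\ft$ which tends to $\gamma$.

\begin{lemma}\label{L}
If $u,u'$ are admissible and $\phi u\phi^{-1}=u'$, then $\phi\in L$.
\end{lemma}

\begin{proof}
We may assume that the semisimple parts $U,U'$ of the logarithms lie in $\ft$ and tend to $\gamma$. Then $U'=\sigma U$ for some $\sigma\in W$. As $W$ is finite, $\sigma\gamma=\gamma$, so $\sigma$ is represented in $L$. It remains to note that $C_G(U)\subset L$, since no root other than $\pm\alpha$ vanishes on $U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank}]
The second statement follows from the first. Indeed, $S_k$ contributes $kn$ dimensions and the pair $(d,1)$ contributes $n$. The parameters $z,z',\chi$ contribute $2\rk G-1$, and they are determined up to finitely many choices by the conjugacy classes of $(x,p)$ and $(y,p')$. Each of these two classes has dimension $n-\rk G$. The total is $(k+3)n-1$.

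To prove the first statement, consider a sequence of representations whose restrictions tend to $\rho_1$. It is enough to show that a subsequence has the required form. By Propositions \ref{local} and \ref{global}, the eigenvalues of $w,w',s$ tend to $1$.

\smallskip
{\em Step 1: Coordinates.}
Since $ad(\gamma+e)$ is invertible on $\g/(\fz\oplus\fs)$, we can conjugate by elements tending to $1$ so that
$$\log x=z_x+\xi,\qquad \fz\ni z_x\to\gamma,\qquad \fs\ni\xi\to e.$$
By Lemma \ref{L}, $C_G(x)=C_L(\xi)$. This group is abelian, with Lie algebra $\fz\oplus\C\xi$. For the same reason $C_G(y)$ is abelian. Since $x$ and $y$ commute, $C_G(x)=C_G(y)$, and this group contains $w,w',h,h',p,p'$. The arguments of the eigenvalues of $h'=p'^{-1}xw'^{-1}$, and hence of $h$, tend to $0$. Write $z_u$ for the $\fz$-component of $\log u$, and denote the $\fs$-components of the logarithms as follows:
$$\begin{array}{c|ccccccc}
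u & y & w & w' & h & h' & p & p'\\ \hline
 & \chi\xi & \beta\xi & \beta'\xi & \eta\xi & \eta'\xi & \tau\xi & \tau'\chi\xi
\end{array}$$
Here $\chi\neq 0$, because $C_G(y)$ is abelian. The first two rows of (\ref{blocks}) give
\begin{equation}\label{slopes}
\tau=\chi+\beta+\eta,\qquad \tau'\chi=1-\beta'-\eta'.
\end{equation}

The semisimple part of $\xi$ is $L$-conjugate to $\ve H$, with $\ve\to 0$. If $\log u=z_u+c\,\xi$, put $\dot u=z_u+c\,\ve H\in\ft$. We have $\dot x\to\gamma$, $\dot p\to 2\gamma$, and $\dot w,\dot w',\dot p'\to 0$. Hence $\dot h'\to\gamma$ and $\dot y+\dot h\to 2\gamma$. Moreover, $|\dot h|=|\dot h'|\to|\gamma|$ and $|\dot y|\to|\gamma|$. By the parallelogram law, $\dot y\to\gamma$ and $\dot h\to\gamma$. So $x,y,h,h'$ are admissible.

Clearly $\tau\to 7$. The pair $(y,p')$ is conjugate to a sequence of pairs in $L$ tending to $(\exp(\gamma+7e),\exp e)$. By Lemma \ref{L}, the conjugating elements lie in $L$, so they preserve the ratio of the $\fs$-components. Hence $\tau'\to 1/7$.

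\smallskip
{\em Step 2: The blocks $V_h$ and $V_d$.} We claim that
\begin{equation}\label{step2}
z_x=z_y,\qquad \eta'=\pm\eta,\qquad\text{and}\qquad \eta\neq 0\ \Rightarrow\ \chi=\pm1.
\end{equation}
The centralizer of $d$ is a maximal torus. So $h_1$, $h_2$, $h$, $h'$ are semisimple. Conjugate the representation of $\pi_1(V_d)$ so that its image lies in $T$ and $\log h_1\to\gamma$. The eigenvalues of $p''$ tend to $1$, so $\log h_2\to\gamma$ too. By Lemma \ref{L}, the conjugacies $(y_2,h)\sim(y,h')$ and $(d_i,h)\sim(d,h_i)$ take place in $L$.

Projecting the relation of $V_h$ to $L/[L,L]$, we find that $\exp(z_x-z_y)$ lies in the finite group $C(L)\cap[L,L]$. Since $z_x-z_y\to 0$, we get $z_x=z_y$.

If $\ve=0$, then $\eta=\eta'=0$, because $h,h'$ are semisimple. If $\ve\neq 0$, then $\eta'=\pm\eta$, because $h,h'$ are conjugate in $L$. Finally, let $\eta\neq 0$. Then $C_G(h)$ is a maximal torus of $L$ containing $x,y_2,d_1,d_2$. Conjugate it to $T$ in $L$, take the logarithm of the relation of $V_h$, and apply $\alpha$:
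$$2\ve\pm2\chi\ve\pm\alpha(\log d)\pm\alpha(\log d)=0,$$
with independent signs. The first two terms tend to $0$, while $\alpha(\log d)$ is bounded away from $0$. So the last two terms cancel and $\chi=\pm 1$.

\smallskip
{\em Step 3: The block $V_w$.} Suppose that $w\neq 1$ along a subsequence. We claim that, along a further subsequence and for one choice of the sign,
\begin{equation}\label{step3}
\beta'=\pm\beta,\qquad |\beta|\leq|1\mp\chi|,\qquad |1\mp\chi|=O(|\beta|).
\end{equation}
Conjugate by $L$ so that the semisimple part of $\xi$ is $\ve H$. Then $\dot w$ is the semisimple part of $\log w$, and $\dot w\neq 0$ by Proposition \ref{local}(2). The Levi subgroup $K=C_G(\dot w)$ contains $x,y_1,s$. Let $\fa\subset\ft$ be the center of its Lie algebra, and let $\dot s\in\ft$ be $K$-conjugate to the semisimple part of $\log s$. By Proposition \ref{local}(1), $|\dot s-N\dot w|\leq C_0|\dot w|$. Therefore,
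\begin{equation}\label{definite}
|\kappa(\overline{\dot w},\dot s)|\geq|\dot w|^2\qquad\text{and}\qquad|\dot s|=O(|\dot w|).
\end{equation}

Choose $\sigma\in W$ with $\sigma\dot w=\dot w'$. An element conjugating $(y_1,w)$ to $(y,w')$ differs from a representative of $\sigma$ by an element of $K$, so it acts on $\fa$ as $\sigma$. Passing to a subsequence, we assume that $K$ and $\sigma$ are constant.

The space $\fa$ has a basis of rational vectors $A$ for which $\kappa(A,\cdot)$ is the differential of a character of $K$. Applying these characters to $s=xy_1^{-1}$, we obtain
\begin{equation}\label{char}
\kappa(A,\dot x)-\kappa(\sigma A,\dot y)=\kappa(A,\dot s)
\end{equation}
modulo $2\pi i\Z$. The imaginary parts of all terms tend to $0$. Hence (\ref{char}) holds exactly, and for all $A\in\fa$.

In the limit, (\ref{char}) reads $\kappa(A-\sigma A,\gamma)=0$. By (\ref{generic}), $A$ and $\sigma A$ have the same $\fz$-component. Since $\sigma$ is a linear isometry, $\kappa(\sigma A,H)=\pm\kappa(A,H)$, with one sign for all $A\in\fa$. In particular, $\beta'\ve=\pm\beta\ve$. As $z_x=z_y$, equation (\ref{char}) becomes
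\begin{equation}\label{char2}
(1\mp\chi)\,\ve\,\kappa(A,H)=\kappa(A,\dot s)\qquad\text{for all }A\in\fa.
\end{equation}
Taking $A=\overline{\dot w}$ and using (\ref{definite}), we get
\begin{equation}\label{ineq}
|\beta|^2|\ve H|^2\leq|\dot w|^2\leq|1\mp\chi|\,|\beta|\,|\ve H|^2.
\end{equation}
Since $\dot w\neq 0$, the numbers $\ve$, $\beta$, $1\mp\chi$ are non-zero, and the first two assertions of (\ref{step3}) follow. Also, $H$ is not orthogonal to $\fa$, because $\kappa(\dot w,H)\neq 0$. For a fixed $A\in\fa$ with $\kappa(A,H)\neq 0$, (\ref{char2}) and (\ref{definite}) give $|1\mp\chi|\,|\ve|=O(|\dot w|)$. Squaring this and using (\ref{ineq}) proves the last assertion.

\smallskip
{\em Step 4: Conclusion.}
If $w=1$, then $\beta=\beta'=0$. So along a subsequence we have, in either case, $\beta'=\pm\beta$ and $|\beta|\leq 1+|\chi|$.

If $\eta\neq 0$, then $|\chi|=1$ by (\ref{step2}), and (\ref{slopes}) yields
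$$|\tau|\leq 3+|\eta|=3+|\eta'|\leq 6+|\tau'|.$$
This contradicts $\tau\to 7$ and $\tau'\to 1/7$. Hence $\eta=\eta'=0$.

Now (\ref{slopes}) gives $\tau\tau'-1=\beta(\tau'\mp1)$. Thus $\beta\to 0$ and $\chi\to 7$, which is incompatible with the last assertion of (\ref{step3}). Therefore $w=1$.

By Proposition \ref{local}(2), $s=1$ and all $b_j=1$. So $x=y_1$ is conjugate to $y$, and by Lemma \ref{L} it is conjugate to $y$ in $L$. Thus $\chi^2\ve^2=\ve^2$, that is, $\ve=0$, and $\xi$ is $L$-conjugate to $e$. Finally, $h=\exp z_h$ is central in $L$, so $h'=h_1=h_2=h$ and $p''=1$. The restrictions to the boundary are therefore conjugate to those of (\ref{family}).
\end{proof}

\section{Boundaries of Genus Two}
\label{s_two}

Now let $G=PSL(2,\C)$. In this case the blocks $V_h,V_d$ are not needed, $Q_2$ suffices, and the remaining torus can be absorbed into $S_2$.

In $\pi_1(S_2)$, put $c=b_2b_1$ and $x=a_1^{-1}b_2a_2b_2^{-1}$. The elements $a_1,c,x,b_2$ generate this group, and its relation takes the form $[c,a_1^{-1}]=[b_2,x]$. By the Dehn--Nielsen theorem, $x$ is represented by a simple closed curve which is crossed once by $b_2$ and is not crossed by $a_1$ and $c$.

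Plumb three blocks $V_x,V_y,V_w$ as in Section \ref{s_rank}, omitting the boundary curves $h,h'$. Fill in the free torus of $V_y$ so that $p'=y^2$, and glue $V_w$ to $Q_2$ as before, with an integer $N$ to be fixed in Step 1 below. The relations are now
\begin{equation}\label{blocks2}
\begin{gathered}
p=yw,\qquad y^2=xw'^{-1},\qquad s=xy_1^{-1},\\
(y_1,w)\sim(y,w'),\qquad (w,s)\sim(w_0,mw_0^N).
\end{gathered}
\end{equation}
Finally, glue an annular neighborhood of the fiber $x$ in the free torus of $V_x$ to an annular neighborhood of the curve $x$ in $S_2$, matching the two curves. Of the two ways of doing so, we take the one which gives an orientable manifold, $M_2$. Its boundary has genus two, and the group of the boundary is generated by
$$a_1,\qquad c,\qquad x,\qquad b_2p^{\pm1},$$
where the sign is fixed by the gluing.

For a nilpotent $e\neq 0$ and any $a_1\in G$, the formulas
\begin{equation}\label{family2}
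x=y_1=\exp e,\quad y=p=\exp(e/2),\quad a_2=a_1x,\quad w=w'=s=v_j=1
\end{equation}
define a representation of $\pi_1(M_2)$, with $b_j=c=1$. Traces will be computed for lifts to $SL(2,\C)$. Fix $e$, and fix $\ba_1$ so that the traces $t_1,t_2$ of $\ba_1$ and $\ba_2=\ba_1\exp e$ are algebraically independent over $\Q$. Then $\tr(\ba_1e)=t_2-t_1\neq 0$. Thus $\ba_1$ does not preserve $\ker e$, and $\ba_1,\ba_2$ have no common eigenvector. Let $\rho_2\in R_G(M_2)$ be the corresponding point.

\begin{proposition}\label{two}
For a suitable $N$, every point of $R_G(M_2)$ near $\rho_2$ arises from (\ref{family2}), for some $a_1$ and $e$. Furthermore, $\delta(\rho_2)=1$.
\end{proposition}

We need two computations.

\begin{lemma}\label{nondeg}
The pair $(\ba_1,\ba_2)$ is non-degenerate.
\end{lemma}

\begin{proof}
Let $a^\circ$ denote the traceless part of $a$. For traceless $U$ we have
$$aUa^{-1}+a^{-1}Ua\equiv-2\tr(aU)\,a^\circ\pmod{\C U}.$$
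Suppose that a nilpotent $U\neq 0$ commutes with $\Lambda U$. Then $S=\sum_j\tr(\ba_jU)\,\ba_j^\circ$ is a multiple of $U$, so $\sum_j\tr(\ba_jU)^2=\tr(SU)=0$. The two traces do not both vanish, since there is no common eigenvector. Hence one of the matrices $\ba_1^\circ\pm i\ba_2^\circ$ is nilpotent. But $\tr(\ba_1^{-1}\ba_2)=2$ implies that
$$4(\ba_1^\circ\pm i\ba_2^\circ)^2=t_1^2-t_2^2\pm2i(t_1t_2-4)\neq 0.\qedhere$$
\end{proof}

\begin{lemma}\label{traces}
Let $a,v\in SL(2,\C)$ and $b=[v^{-1},v_-]$. Put $t=\tr a$, $u=\tr v$, $\zeta=\tr av$, and
$$q=\tr[a,v]-2=t^2+u^2+\zeta^2-tu\zeta-4,\qquad P=(q+2)\zeta-tu.$$
Then
$$\tr b=2+q(q+4-u^2),\qquad \tr[a,b]=2+qP^2.$$
\end{lemma}

\begin{proof}
The displayed formula for $q$ is Fricke's identity. Applied to $v^{-1}$ and $v_-$, whose product has trace $q+2$, it gives $\tr b$.

By (\ref{words}), $[a,b]$ is conjugate to $[v,aEa]$, where $E=va^{-1}v^{-1}a^{-1}v$. We use the identity $ABA=\tr(AB)A-B^{-1}$ and compute modulo the span of $1$ and $v$. First,
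$$E=(t^2-q-2)v-ava\equiv-\zeta a,\qquad \tr(aE)=tu-(q+1)\zeta.$$
Hence $aEa\equiv\tr(aE)\,a+E\equiv-Pa$. Now apply $\tr[A,B]=2-\det(AB-BA)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
The family (\ref{family2}) has dimension $3+2=2\dim G-1$, so the second statement follows from the first. Consider a sequence of representations of $\pi_1(M_2)$ with
$$a_1\to\ba_1,\qquad c\to 1,\qquad x\to\exp e,\qquad b_2p^{\pm1}\to\exp(\pm e/2).$$
We pass to subsequences freely.

The group $C_G(x)$ is connected and one-dimensional, and it contains $y,w,w',p$. Let $\lambda:C_G(x)\to\C^*$ be a character given by the ratio of the two eigenvalues. (It is trivial if $x$ is unipotent.) Then $\lambda(x)\to 1$, and (\ref{blocks2}) gives
\begin{equation}\label{lambda}
\lambda(w)^{\pm1}=\lambda(x)\lambda(y)^{-2},\qquad \lambda(p)=\lambda(y)\lambda(w).
\end{equation}
Unless stated otherwise, $t,u,\zeta,q,P$ are the quantities of Lemma \ref{traces} for $(a_1,v_1)$. Note that $u=\pm\tr w$.

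\smallskip
{\em Step 1: $p$ is bounded.}
Suppose not. Write $p=p_0+p_1x^\circ$, where $x^\circ\to e$ is the traceless part of $x$. Since $\det p=1$ and $\det x^\circ\to 0$, we have $R=|p_1|\to\infty$ and $p_0=o(R)$. It follows that $b_2/p_1$ and $b_1/p_1=b_2^{-1}c/p_1$ tend to $\pm e$. Since $\tr e=0$ and $\tr(\ba_1e\ba_1^{-1}e)\neq 0$,
\begin{equation}\label{R}
\tr b_1=o(R),\qquad |\tr[a_1,b_1]|\asymp R^2.
\end{equation}
If $\zeta/(1+|u|)\to\infty$, then Lemma \ref{traces} gives $\tr b_1\sim\zeta^4$ and $\tr[a_1,b_1]\sim\zeta^8$, contradicting (\ref{R}). So $\zeta=O(1+|u|)$, and the same lemma gives $R=O((1+|u|)^4)$. In particular, $u\to\infty$.

The matrices $1,a_1,b_1,a_1b_1$ have entries $O(R)$. As vectors in $\C^4$, they have determinant $\pm(\tr[a_1,b_1]-2)$, which tends to infinity. The traces of their products with $v_1$ are fixed polynomials in $t,u,\zeta$. By Cramer's rule, $\|v_1\|$ is bounded by a fixed power of $|u|$. By (\ref{vj}), $m$ is a fixed word in $v_1,a_1,c,x,b_2$. Hence
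$$\tr m=O(|u|^{N_0})$$
for an absolute integer $N_0$. We take $N=N_0+1$.

On the other hand, $u\to\infty$ implies that $C_G(w)=C_G(x)$ is a torus. It contains $y_1$, so $y_1=y^{\pm1}$, and $m$ is conjugate to $xy^{\mp1}w^{-N}$. By (\ref{lambda}), $|\tr m|$ is at least a positive multiple of $|u|^{N-1/2}$. This is a contradiction.

\smallskip
{\em Step 2: $b_1,b_2\to 1$.}
We may now assume that $p$ converges. Its limit commutes with $\exp e$. So, for some $\theta\in\C$, we have $b_1\to\exp(\theta e)$ and $b_2\to\exp(-\theta e)$ in $G$. Also $\lambda(p)\to 1$, and (\ref{lambda}) gives $\lambda(y)^3\to 1$ and $\lambda(w)^3\to 1$. Thus we may assume that $u^2$ tends to $4$ or to $1$.

Apply Lemma \ref{traces} to $(a_j,v_j)$, for $j=1,2$. Since $\tr b_j\to\pm2$, we may assume that the corresponding $q$ tends to an algebraic number and that $\zeta$ tends to a number algebraic over $\Q(t_j)$. So the limit of $\tr[a_j,b_j]$ is algebraic over $\Q(t_j)$. The limits for $j=1$ and $j=2$ agree up to sign, by the relation of $\pi_1(S_2)$. Since $t_1,t_2$ are algebraically independent, they are algebraic numbers.

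For the rest of this step let $t=t_1,u,\zeta,q,P$ denote the limits for $j=1$. Then $qP^2=\theta^2\tr(\ba_1e)^2$. Suppose that $\theta\neq 0$. Then $q,P,u$ are non-zero algebraic numbers. Eliminating $\zeta$ from the definitions of $q$ and $P$, we get
$$(q+2)^2(t^2+u^2-4-q)+(P+tu)^2-(q+2)\,tu\,(P+tu)=0.$$
This polynomial in $t$ has algebraic coefficients, and the coefficient of $t$ is $-qPu\neq 0$. That is impossible, as $t$ is transcendental. Hence $\theta=0$. Consequently, $b_j\to 1$, $a_j\to\ba_j$, and $p\to\exp(e/2)$.

\smallskip
{\em Step 3: $w_0\to 1$.}
Let $E$ be a limit point of the $2\times2$ matrices $w_0/\|w_0\|$. As in the proof of Proposition \ref{global}(2), $E$ commutes or anticommutes with each $E_j=\ba_j^{-1}E\ba_j$. (The sign comes from the choice of lifts.) If $w_0$ is bounded, then $E$ is invertible with non-zero trace, so it commutes with $E_j$. If $w_0\to\infty$, then $E$ is nilpotent, because $u$ is bounded. In both cases the traceless parts of $E$ and $E_j$ are proportional.

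If $E$ were not scalar, each $\ba_j$ would permute its eigenlines. Since $t_j\neq 0$, it would preserve them, and $\ba_1,\ba_2$ would have a common eigenvector. So $E$ is scalar and $w_0\to 1$ in $G$.

\smallskip
{\em Step 4: Conclusion.}
By Lemma \ref{nondeg}, Proposition \ref{local} applies. The eigenvalues of $x,w,p$ and of $y=pw^{-1}$ tend to $1$. Write
$$\log x=\xi,\qquad \log y=\chi\xi,\qquad \log w=\beta\xi,\qquad \log p=\tau\xi,$$
where $\tau\to 1/2$. Suppose that $w\neq 1$. Then $w$ is not unipotent, so $C_G(w)=C_G(x)$ is a torus, $w'=w^{\pm1}$, and $y_1=y^{\pm1}$. By (\ref{blocks2}), $\tau=\chi+\beta$ and $2\chi=1\mp\beta$. Hence $\beta\to 0$ and $\chi\to 1/2$. But Proposition \ref{local}(1) gives
$$|1\mp\chi|\,|\xi|=|\log s|\leq(N+C_0)\,|\beta|\,|\xi|,$$
with $|\xi|\neq 0$. This is a contradiction.

Therefore $w=1$, and $s=b_1=b_2=c=1$ by Proposition \ref{local}(2). Now $y^2=x=y_1$ is conjugate to $y$. Since its eigenvalues are close to $1$, it is unipotent. So the restriction to the boundary is as in (\ref{family2}).
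\end{proof}

\section{Non-Lagrangian Components}
\label{s_proof}

We return to an arbitrary connected non-abelian reductive group $G$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G_1\subset G$ be a connected normal subgroup with simple Lie algebra of dimension $n$. Let $\bar G$ be its adjoint group, and let $G'=G/G_1$. The natural map $G\to\bar G\times G'$ is onto, with finite kernel.

Two regular unipotent elements lying in opposite Borel subgroups generate a subgroup which is good in $G$, and whose image is good in $G'$. Indeed, a regular unipotent element lies in a unique Borel subgroup, and its centralizer is contained in the product of the center and of the unipotent radical of that Borel subgroup, \cite{St}. Recall also that goodness is an open condition, \cite{Si}.

If $n>3$, choose $\ba\in G^{2n-1}$ which is good in $G$ and in $G'$, and whose image in $\bar G^{2n-1}$ is as in Proposition \ref{global}. Let $M_0=M_1$ be the manifold of Section \ref{s_rank} for $\bar G$. Formulas (\ref{family}), with the exponentials taken in $G_1$, define a point $\rho_0\in R_G(M_0)$ which projects to $\rho_1$.

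If $n=3$, let $M_0=M_2$. Use formulas (\ref{family2}) in $G$, with a regular nilpotent $e\in\g$ and with $a_1$ outside of a suitable countable union of proper subvarieties of $G$. They define a representation, since $\exp e$ and $\exp(e/2)$ are conjugate. Its restriction $\rho_0\in R_G(M_0)$ projects to a point $\rho_2$ as in Section \ref{s_two}. The Borel subgroups containing $x$ and $a_1xa_1^{-1}$ are opposite, so $\rho_0$ is good in $G$ and in $G'$.

In both cases $\partial M_0$ has genus $g_0(G)$, and the image of $\rho_0$ in $R_{\bar G}(M_0)$ has defect $1$, by Propositions \ref{rank} and \ref{two}. Let $M$ be the boundary connected sum of $j$ copies of $M_0$ and of a handlebody of genus $g-j\cdot g_0(G)$. Let $\rho\in R_G(M)$ be equal to $\rho_0$ on each copy and trivial on the handlebody. Then $\rho$ and its image $\rho'$ in $R_{G'}(M)$ are good. By Lemma \ref{defect},
$$\delta(\rho)\geq\delta(\bar\rho)+\delta(\rho')\geq j.$$
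If $\g$ is simple, then the whole families (\ref{family}) and (\ref{family2}) lift to $G$, so $\delta(\rho_0)=1$ and $\delta(\rho)=j$. The theorem now follows from Lemma \ref{defect}(1).
\end{proof}

The bound $2n+2$ comes from the number of handles used in Proposition \ref{global}, and we have no reason to think that it is sharp. Each copy of $M_0$ removes only one dimension. Finally, the construction depends on gluing along tori. This leaves the following open.

\begin{question}\label{q}
(1) Does every non-abelian $G$ admit a non-Lagrangian $Y_G(M)$ in every genus $g\geq 2$?\\
(2) Which dimensions of components of $Y_G(M)$ occur? In particular, can $Y_{SL(2,\C)}(M)$ have an isolated point?\\
(3) Is there a non-Lagrangian example with $M$ hyperbolic?
\end{question}

\end{document}
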